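\documentclass[a4paper, 12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{enumerate}
\usepackage[hmargin=2.25cm, vmargin=2.5cm]{geometry}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\title{A short proof of cut-off for quantum reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\O}{\mathcal{O}}
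\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
We give a short proof of the cut-off theorems of A. Freslon for free unitary quantum groups, including the quantum analogue of U. Porod's theorem on random reflections. The proof bounds the distance to the Haar state for each fixed sequence of conjugacy classes and then takes an expectation. It also applies to arbitrary mixtures of reflections and to free wreath products, where it removes a restriction on the parameter.
\end{abstract}

\maketitle

\section{Introduction}

After J.P. McCarthy's work \cite{mccarthy} on finite quantum groups, A. Freslon found in \cite{freslonO} the first cut-off phenomena on infinite compact quantum groups. He turned in \cite{freslonU} to the free unitary quantum group $U_{N}^{+}$, for which he stated two theorems. One gives a cut-off at $N\ln(N)/\tau$ steps for a family of central states $\varphi_{N-\tau, \nu}$. The other gives a cut-off at $N\ln(N)/2$ steps for the mixture of reflections that U. Porod had studied on the classical unitary group in \cite{porod}. The arguments use free cumulants, integer partitions and delicate estimates on the function $(t-\sqrt{t^{2}-4})/2$, with three further lemmata for the mixture. We prove both theorems without these tools, with constants which are at least as good.

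The idea is to fix the conjugacy class used at each of the $k$ steps. If $t_{1}, \dots, t_{k}\geqslant 2$ are the moduli of the corresponding traces, we show that the resulting state $\psi$ satisfies
\begin{equation*}
1 - \frac{6}{N^{2}-1}\prod_{i=1}^{k}\frac{N^{2}-1}{t_{i}^{2}-1} \leqslant \|\psi - h\|_{TV} \leqslant 2N\prod_{i=1}^{k}\frac{t_{i}}{N},
\end{equation*}
the lower bound being witnessed by an event which does not depend on the $t_{i}$. Each inequality comes from the monotonicity of a quotient of Chebyshev polynomials. Both hold for every $k$ and involve only products over the steps, so that they can be averaged by independence. A mixture is therefore no harder than a single conjugacy class. The same lemmata give the cut-off theorem of \cite{freslonU} for free wreath products, for all $\tau > 0$ instead of $\tau > 7/4$.

Several ingredients have appeared before. M. Brannan proved in \cite[Prop 4.4]{brannan} that Chebyshev polynomials satisfy $P_{n}(t)/P_{n}(N)\leqslant C(t/N)^{n}$. We need this with $C = 1$, which is the integrated form of an inequality of U. Franz, G. Hong, F. Lemeux, M. Ulrich and H. Zhang \cite[Lem 1.7]{fhluz}. J. Delhaye studied Brownian motions on $U_{N}^{+}$ and on quantum reflection groups in \cite{delhayeU, delhayeH}. In \cite{delhayeH} he combines that inequality with a count of words by length to get a geometric series, and our upper bound for fixed conjugacy classes is a discrete version of this computation. A. Freslon, L. Teyssier and S. Wang pointed out in \cite{ftw} a gap in the lower bounds of \cite{freslonO, freslonU}. We use their remedy, which is to work in the universal C*-algebra and to compute the variance from the fusion rules. Finally, decomposing a walk before applying an $L^{2}$ estimate is a familiar idea, used for instance in \cite{hough, ftw}.

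Our contribution is the product form of the two bounds, which lets one pass to mixtures with no truncation and no concentration estimate. For Porod's mixture this also repairs the upper bound of \cite{freslonU}. Indeed, we will see that the $L^{2}$ series of this walk diverges at all times, so that neither the method of \cite{freslonU} nor that of \cite{delhayeH} applies to it directly.

The paper is organized as follows. Section \ref{sec:preliminaries} sets the notations and proves three elementary lemmata. Section \ref{sec:unitary} deals with $U_{N}^{+}$, the two main statements being Theorems \ref{thm:unitary} and \ref{thm:porod}. Free wreath products are treated in Section \ref{sec:wreath}. The proofs use no estimate from the literature, only the definition of the walks and the representation theory of the quantum groups involved.

\section{Preliminaries}\label{sec:preliminaries}

Let $\G$ be a compact quantum group of Kac type, with Hopf $*$-algebra $\O(\G)$, coproduct $\Delta$ and Haar state $h$. For an irreducible unitary representation $u^{\alpha}$, we write $d_{\alpha}$ for its dimension and $\chi_{\alpha} = \sum_{i}u_{ii}^{\alpha}$ for its character. The elements $\sqrt{d_{\alpha}}\,u_{ij}^{\alpha}$ form an orthonormal basis of $\O(\G)$ for the inner product $h(a^{*}b)$. In particular, the characters are orthonormal.

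A state $\varphi$ on $\O(\G)$ is \emph{central} if $\varphi(u_{ij}^{\alpha}) = \delta_{ij}\varphi(\chi_{\alpha})/d_{\alpha}$ for all $\alpha$, $i$ and $j$. Convolution is defined by $\varphi\ast\psi = (\varphi\otimes\psi)\circ\Delta$. A convolution product of central states is thus central, with
\begin{equation}\label{eq:convolution}
(\varphi_{1}\ast\cdots\ast\varphi_{k})(\chi_{\alpha}) = d_{\alpha}\prod_{i=1}^{k}\frac{\varphi_{i}(\chi_{\alpha})}{d_{\alpha}}.
\end{equation}
Every state extends to the universal C*-algebra $C(\G)$ of $\O(\G)$, whose norm is denoted by $\|\cdot\|$.

\begin{de}\label{de:tv}
The total variation distance between two states on $\O(\G)$ is
\begin{equation*}
\|\varphi - \psi\|_{TV} = \frac{1}{2}\sup\left\{\vert\varphi(b) - \psi(b)\vert : b\in\O(\G),\ \|b\|\leqslant 1\right\}\in [0, 1].
\end{equation*}
\end{de}

This is the definition of \cite[Sec 2.2]{ftw}. As explained there, for normal states on the von Neumann algebra $L^{\infty}(\G)$ it agrees with the supremum over projections used in \cite{freslonU}. The extension is needed for the statements of \cite{freslonU} to make sense, because the states involved do not always extend to $L^{\infty}(\G)$.

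A family of random walks indexed by $N$ has a \emph{cut-off at $k_{N}$ steps} if, as $c\to+\infty$ and uniformly in $N$, the distance $\|\varphi^{\ast k} - h\|_{TV}$ tends to $0$ for $k\geqslant k_{N} + cN$ and to $1$ for $k\leqslant k_{N} - cN$. Here and below, $k$ is a positive integer.

Our first lemma is a form of the upper bound lemma of P. Diaconis and M. Shahshahani \cite{diaconis}. Its second assertion holds with no smallness assumption, which will allow us to average it.

\begin{lem}\label{lem:upper}
Assume that the irreducible representations of $\G$ are indexed by the words $w$ on an alphabet with $a$ letters, the empty word giving the trivial one. Let $x > 0$ and let $\psi$ be a central state such that $\vert\psi(\chi_{w})\vert\leqslant x^{\vert w\vert}$ for all $w$, where $\vert w\vert$ is the length of $w$.
\begin{enumerate}[(i)]
\item If $ax^{2} < 1$, then $\|\psi - h\|_{TV}\leqslant \frac{1}{2}\sqrt{ax^{2}/(1-ax^{2})}$.
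\item In all cases, $\|\psi - h\|_{TV}\leqslant \frac{1}{2}\sqrt{5a}\,x$.
\end{enumerate}
\end{lem}

\begin{proof}
For $b\in\O(\G)$ we have $\psi(b) - h(b) = \sum_{w\neq\emptyset}\psi(\chi_{w})h(\chi_{w}^{*}b)$, as one checks on the coefficients of irreducible representations. There are $a^{n}$ words of length $n$, so the inequalities of Cauchy--Schwarz and Bessel give
\begin{equation*}
\vert\psi(b) - h(b)\vert^{2}\leqslant h(b^{*}b)\sum_{n\geqslant 1}(ax^{2})^{n}.
\end{equation*}
Since $h(b^{*}b)\leqslant\|b\|^{2}$, this proves (i). If $ax^{2}\leqslant 4/5$, then (ii) follows from (i). Otherwise, the right-hand side of (ii) exceeds $1$.
\end{proof}

For lower bounds we use a self-adjoint element $\chi\in\O(\G)$. A state $\psi$ restricts to a probability measure $\PP_{\psi}$ on the spectrum of $\chi$ in $C(\G)$, the law of $\chi$ under $\psi$. Restriction does not increase the norm of a linear form, hence
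\begin{equation}\label{eq:witness}
\|\psi - h\|_{TV}\geqslant \PP_{h}(\chi\leqslant 3) - \PP_{\psi}(\chi\leqslant 3).
\end{equation}
In our applications the first probability is $1$, and the second one is controlled as follows.

\begin{lem}\label{lem:lower}
If $\psi(\chi) = m > 0$ and $\psi(\chi^{2})\leqslant 1 + m + m^{2}$, then $\PP_{\psi}(\chi\leqslant 3)\leqslant 6/m$.
\end{lem}

\begin{proof}
We may assume $m\geqslant 6$, so that $\chi\leqslant 3$ implies $\vert\chi - m\vert\geqslant m/2$. By Chebyshev's inequality, this has probability at most $4(1+m)/m^{2}\leqslant 6/m$.
\end{proof}

The hypotheses of both lemmata will be checked through one observation on the Chebyshev polynomials, defined by $P_{0}(t) = 1$, $P_{1}(t) = t$ and $P_{n+1}(t) = tP_{n}(t) - P_{n-1}(t)$. The polynomial $P_{n}$ is monic and its zeros $2\cos(j\pi/(n+1))$, for $1\leqslant j\leqslant n$, form a symmetric subset of $(-2, 2)$. Given $d\geqslant 2$ and $t_{1}, \dots, t_{k}\in [2, d]$, we set for any positive function $f$ on $[2, d]$
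\begin{equation}\label{eq:bracket}
\br{f} = f(d)\prod_{i=1}^{k}\frac{f(t_{i})}{f(d)}.
\end{equation}
This notation is modelled on Equation \eqref{eq:convolution}. Note that $\br{f_{1}f_{2}} = \br{f_{1}}\br{f_{2}}$.

\begin{lem}\label{lem:chebyshev}
We have $\br{P_{n}}\leqslant\br{P_{1}}^{n}$ for all $n$, and $\br{P_{4}}\leqslant\br{P_{2}}^{2}$.
\end{lem}

\begin{proof}
If $f$ is nondecreasing with values in $(0, 1]$, then every factor in \eqref{eq:bracket} is at most $1$, hence $\br{f}\leqslant 1$. This applies to
\begin{equation*}
\frac{P_{n}(t)}{P_{1}(t)^{n}} = \prod_{r > 0,\ P_{n}(r) = 0}\left(1 - \frac{r^{2}}{t^{2}}\right) \quad\text{and}\quad \frac{P_{4}(t)}{P_{2}(t)^{2}} = 1 - \frac{1}{t^{2}-1} - \frac{1}{(t^{2}-1)^{2}}.\qedhere
\end{equation*}
\end{proof}

\section{Free unitary quantum groups}\label{sec:unitary}

The free unitary quantum group $U_{N}^{+}$ is due to S. Wang \cite{wang}. Its algebra $\O(U_{N}^{+})$ is the universal $*$-algebra generated by elements $(u_{ij})_{1\leqslant i, j\leqslant N}$ such that $u = (u_{ij})$ and $\overline{u} = (u_{ij}^{*})$ are unitary, and its coproduct is the one making $u$ a representation. We use the following facts, proved by T. Banica in \cite{banicaU} for $N\geqslant 2$.
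\begin{itemize}
\item The irreducible representations are indexed by the words on two letters $\circ$ and $\bullet$, with $\chi_{\emptyset} = 1$, $\chi_{\circ} = \Tr(u)$ and $\chi_{\bullet} = \chi_{\circ}^{*}$. If $\ell$ is a letter and $\overline{\ell}$ is the other one, then
\begin{equation}\label{eq:fusion}
\chi_{w}\chi_{\ell} = \begin{cases} \chi_{w\ell} + \chi_{v} & \text{if } w = v\overline{\ell}, \\ \chi_{w\ell} & \text{if $w$ does not end with $\overline{\ell}$.} \end{cases}
\end{equation}
\item Under $h$, the character $\chi_{\circ}$ is circular of variance one. In particular, the law of $\chi_{\circ}\chi_{\circ}^{*}$ is supported on $[0, 4]$.
\end{itemize}
As a consequence, the self-adjoint character $\chi = \chi_{\circ\bullet} = \chi_{\circ}\chi_{\circ}^{*} - 1$ satisfies
\begin{equation}\label{eq:chi}
\chi^{2} = 1 + \chi + \chi_{\circ\bullet\circ\bullet} \quad\text{and}\quad \PP_{h}(\chi\leqslant 3) = 1.
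\end{equation}

Cutting a word $w$ between any two equal consecutive letters splits it into alternating blocks, of lengths $n_{1}, \dots, n_{p}$. We set $P_{w} = P_{n_{1}}\cdots P_{n_{p}}$ and write $\epsilon(w)$ for the number of letters $\circ$ minus the number of letters $\bullet$. For a classical unitary matrix $g\in U_{N}$, let $\ev_{g} : \O(U_{N}^{+})\to\C$ be the $*$-homomorphism sending $u_{ij}$ to $g_{ij}$.

\begin{lem}\label{lem:characters}
If $\Tr(g) = tz$ with $t\geqslant 0$ and $\vert z\vert = 1$, then $\ev_{g}(\chi_{w}) = z^{\epsilon(w)}P_{w}(t)$. In particular, $d_{w} = P_{w}(N)$.
\end{lem}

\begin{proof}
If $w = v\overline{\ell}$, then appending $\ell$ extends the last block, so that $tP_{w} = P_{w\ell} + P_{v}$, and $\epsilon(w\ell) = \epsilon(v)$. Otherwise it opens a new block, so that $tP_{w} = P_{w\ell}$. The formula thus follows from \eqref{eq:fusion} by induction on $\vert w\vert$. The dimension is obtained by taking for $g$ the identity matrix.
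\end{proof}

The uniform measure on the \emph{quantum conjugacy class} of $g$ is the central state $\varphi_{g}$ which agrees with $\ev_{g}$ on characters (see \cite[Sec 2.2]{freslonO}). For a probability measure $\mu$ on $U_{N}$, we set
\begin{equation*}
\varphi_{\mu} = \int_{U_{N}}\varphi_{g}\,\dd\mu(g).
\end{equation*}
These mixtures include the states $\varphi_{t, \nu}$ of \cite{freslonU}, where $t\in [0, N]$ and $\nu$ is a probability measure on the unit circle $\T$. Indeed, $\varphi_{t, \nu}$ is the central state with values
\begin{equation*}
\varphi_{t, \nu}(\chi_{w}) = P_{w}(t)\int_{\T}z^{\epsilon(w)}\dd\nu(z),
\end{equation*}
obtained there from a free product. There is a matrix $g\in U_{N}$ with trace $t$, because the set of traces of unitary matrices is connected, invariant under rotations, and contains $0$ and $N$. By Lemma \ref{lem:characters}, we then have $\varphi_{t, \nu} = \varphi_{\mu}$ for the image $\mu$ of $\nu$ under $z\mapsto zg$.

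From now on we assume that there is $K > 0$ with $\vert\Tr(g)\vert\geqslant N - K\geqslant 2$ for $\mu$-almost all $g$. In particular, $N\geqslant 3$. We set
\begin{equation*}
\tau = \int_{U_{N}}\left(N - \vert\Tr(g)\vert\right)\dd\mu(g) \quad\text{and}\quad x_{k} = Ne^{-k\tau/N}.
\end{equation*}
Let $g_{1}, \dots, g_{k}$ be independent with law $\mu$ and consider the random state $\psi = \varphi_{g_{1}}\ast\cdots\ast\varphi_{g_{k}}$. Write $\Tr(g_{i}) = t_{i}z_{i}$ with $t_{i} = \vert\Tr(g_{i})\vert$ and use the notation \eqref{eq:bracket} with $d = N$. By Equation \eqref{eq:convolution} and Lemma \ref{lem:characters},
\begin{equation}\label{eq:frozen}
\varphi_{\mu}^{\ast k} = \E[\psi] \quad\text{and}\quad \psi(\chi_{w}) = (z_{1}\cdots z_{k})^{\epsilon(w)}\br{P_{w}}.
\end{equation}

\subsection{Upper bound}

We first bound the distance from $\psi$ to the Haar state and only then take the expectation.

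\begin{prop}\label{prop:upper}
For all $k$, we have $\|\varphi_{\mu}^{\ast k} - h\|_{TV}\leqslant 2x_{k}$. If $\vert\Tr(g)\vert$ is almost surely constant and $2x_{k}^{2} < 1$, then this distance is also at most $x_{k}/\sqrt{2 - 4x_{k}^{2}}$.
\end{prop}

\begin{proof}
Applying Lemma \ref{lem:chebyshev} to each block of $w$ gives $\vert\psi(\chi_{w})\vert = \br{P_{w}}\leqslant\br{P_{1}}^{\vert w\vert}$. Lemma \ref{lem:upper} (ii) with $a = 2$ then yields $\|\psi - h\|_{TV}\leqslant 2\br{P_{1}}$. By convexity of the norm and independence,
\begin{equation*}
\|\varphi_{\mu}^{\ast k} - h\|_{TV}\leqslant 2\,\E\left[N\prod_{i=1}^{k}\frac{t_{i}}{N}\right] = 2N\left(1 - \frac{\tau}{N}\right)^{k}\leqslant 2x_{k}.
\end{equation*}
If $\vert\Tr(g)\vert$ is constant, then $\br{P_{1}}\leqslant x_{k}$ almost surely and we can use Lemma \ref{lem:upper} (i) with $x = x_{k}$ instead.
\end{proof}

\subsection{Lower bound}

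We test the walk on the event $\{\chi\leqslant 3\}$. Since this event does not depend on $g_{1}, \dots, g_{k}$, we can again take the expectation last.

\begin{prop}\label{prop:lower}
For all $k$,
\begin{equation*}
\|\varphi_{\mu}^{\ast k} - h\|_{TV}\geqslant 1 - \frac{7N^{\eta}}{x_{k}^{2}}, \quad\text{where}\quad \eta = \frac{2N^{2}}{(N-K)^{2} - 1} - 2 > 0.
\end{equation*}
\end{prop}

\begin{proof}
We may assume $x_{k}\geqslant 1$. By \eqref{eq:chi}, \eqref{eq:frozen} and Lemma \ref{lem:chebyshev}, the mean $m = \psi(\chi) = \br{P_{2}}$ satisfies
\begin{equation*}
\psi(\chi^{2}) = 1 + m + \br{P_{4}}\leqslant 1 + m + m^{2}.
\end{equation*}
Thus $\PP_{\psi}(\chi\leqslant 3)\leqslant 6/m$ by Lemma \ref{lem:lower}. The law of $\chi$ under $\varphi_{\mu}^{\ast k}$ is the expectation of its law under $\psi$, so that \eqref{eq:witness} gives $\|\varphi_{\mu}^{\ast k} - h\|_{TV}\geqslant 1 - \E[6/m]$. Now, for $t\in [N-K, N]$,
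\begin{equation*}
\frac{P_{2}(N)}{P_{2}(t)} = 1 + \frac{(N+t)(N-t)}{t^{2}-1}\leqslant 1 + (2+\eta)\frac{N-t}{N}.
\end{equation*}
Using independence, then $N\geqslant 3$ and $x_{k}\geqslant 1$, we conclude that
\begin{equation*}
\E\left[\frac{6}{m}\right]\leqslant\frac{6}{N^{2}-1}\left(1 + (2+\eta)\frac{\tau}{N}\right)^{k}\leqslant\frac{6}{N^{2}-1}\left(\frac{N}{x_{k}}\right)^{2+\eta}\leqslant\frac{7N^{\eta}}{x_{k}^{2}}.\qedhere
\end{equation*}
\end{proof}

For fixed $K$ we have $\eta = O(1/N)$, so that $N^{\eta}$ tends to $1$ and is bounded by a constant depending only on $K$. The cut-off therefore occurs when $x_{k}$ crosses $1$, and all that remains is to substitute values.

\begin{thm}\label{thm:unitary}
Fix $\tau > 0$ and any probability measure $\nu$ on $\T$. The walks driven by $\varphi_{N-\tau, \nu}$, for $N\geqslant\tau + 2$, have a cut-off at $N\ln(N)/\tau$ steps. More precisely, let $c > 0$.
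\begin{enumerate}[(i)]
\item If $k\geqslant N\ln(N)/\tau + cN$, then $\|\varphi_{N-\tau, \nu}^{\ast k} - h\|_{TV}\leqslant 2e^{-c\tau}$. When $c > \ln(2)/(2\tau)$, this distance is also at most $e^{-c\tau}/\sqrt{2 - 4e^{-2c\tau}}$.
\item If $k\leqslant N\ln(N)/\tau - cN$, then $\|\varphi_{N-\tau, \nu}^{\ast k} - h\|_{TV}\geqslant 1 - C_{\tau}e^{-2c\tau}$, where $C_{\tau}$ depends only on $\tau$. For $N\geqslant 2\tau + 2$ one can take $C_{\tau} = 20e^{6\tau}$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Propositions \ref{prop:upper} and \ref{prop:lower} with $K = \tau$, noting that $x_{k}\leqslant e^{-c\tau}$ in case (i) and $x_{k}\geqslant e^{c\tau}$ in case (ii). If $N\geqslant 2\tau + 2$, then $(N-\tau)^{2} - 1\geqslant N^{2}/4$, hence
\begin{equation*}
\eta\ln(N) = \frac{2(2N\tau - \tau^{2} + 1)}{(N-\tau)^{2} - 1}\ln(N)\leqslant 16\tau\frac{\ln(N)}{N} + 8\frac{\ln(N)}{N^{2}}\leqslant 6\tau + 1.
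\end{equation*}
This gives $7N^{\eta}\leqslant 20e^{6\tau}$.
\end{proof}

This contains \cite[Thm 3.5]{freslonU}, whose hypothesis implies $N\geqslant 3\tau + 2/\tau > 2\tau + 2$. The second bound in (i) is exactly that of \cite[Prop 3.3]{freslonU}, and (ii) is the bound of \cite[Prop 3.4]{freslonU} with $20$ in place of $405/8$.

\subsection{Random reflections}

Let $N\geqslant 4$ and consider the reflections $g_{\theta} = \diag(e^{i\theta}, 1, \dots, 1)$. Given a probability measure $\rho$ on $[0, 2\pi)$, we take for $\mu$ its image under $\theta\mapsto g_{\theta}$ and write $\varphi_{\rho}$ for $\varphi_{\mu}$. Set $\lambda_{\theta} = 1 - \cos(\theta)$ and $\lambda = \int\lambda_{\theta}\,\dd\rho(\theta)$. The trace of $g_{\theta}$ has real part $N - \lambda_{\theta}$ and its modulus $t$ satisfies $N^{2} - t^{2} = 2(N-1)\lambda_{\theta}$. Thus $\lambda_{\theta}\geqslant N - t\geqslant (N^{2} - t^{2})/(2N) = (1 - 1/N)\lambda_{\theta}$, and integrating yields
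\begin{equation}\label{eq:taulambda}
\left(1 - \frac{1}{N}\right)\lambda\leqslant\tau\leqslant\lambda.
\end{equation}
Moreover, we can take $K = 2$ whatever $\rho$ is. Then
\begin{equation*}
\eta\ln(N) = 2\cdot\frac{4N-3}{N-1}\cdot\frac{N}{N-3}\cdot\frac{\ln(N)}{N}
\end{equation*}
is decreasing in $N$. Since $\eta = 10/11$ for $N = 12$, we get
\begin{equation}\label{eq:twelve}
N^{\eta}\leqslant 12 \quad\text{for all } N\geqslant 12.
\end{equation}

\subsubsection{Conjugacy classes and fixed mixtures}

For a Dirac mass, the next statement gives the cut-off of \cite[Prop 3.6]{freslonU} for one conjugacy class. The support of $\rho$ is allowed to contain $0$.

\begin{prop}\label{prop:mixture}
For any probability measure $\rho\neq\delta_{0}$ on $[0, 2\pi)$, the walks driven by $\varphi_{\rho}$, for $N\geqslant 4$, have a cut-off at $N\ln(N)/\lambda$ steps.
\end{prop}

\begin{proof}
Let $c > 0$. If $k\geqslant N\ln(N)/\lambda + cN$, then \eqref{eq:taulambda} gives $x_{k}\leqslant N^{1/N}e^{-(1-1/N)c\lambda}\leqslant\sqrt{2}e^{-3c\lambda/4}$. If $k\leqslant N\ln(N)/\lambda - cN$, it gives $x_{k}\geqslant e^{c\lambda}$. Propositions \ref{prop:upper} and \ref{prop:lower} now apply.
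\end{proof}

\subsubsection{Porod's mixture}

The measure used in \cite{porod} depends on $N$. It is the probability measure $\rho_{N}$ on $[0, 2\pi)$ with density proportional to $\sin(\theta/2)^{N-1}$.

\begin{thm}\label{thm:porod}
The walks driven by $\varphi_{\rho_{N}}$, for $N\geqslant 12$, have a cut-off at $N\ln(N)/2$ steps. More precisely, for every $c > 0$,
\begin{align*}
\|\varphi_{\rho_{N}}^{\ast k} - h\|_{TV} & \leqslant 4e^{-3c/2} && \text{if } k\geqslant N\ln(N)/2 + cN, \\
\|\varphi_{\rho_{N}}^{\ast k} - h\|_{TV} & \geqslant 1 - 84e^{-4c} && \text{if } k\leqslant N\ln(N)/2 - cN.
\end{align*}
\end{thm}

\begin{proof}
Since $\lambda_{\theta} = 2\sin(\theta/2)^{2}$, the recursion for Wallis integrals gives
\begin{equation*}
\lambda = 2\,\frac{\int_{0}^{\pi}\sin(s)^{N+1}\dd s}{\int_{0}^{\pi}\sin(s)^{N-1}\dd s} = \frac{2N}{N+1}.
\end{equation*}
Hence $2(N-1)/(N+1)\leqslant\tau\leqslant 2$ by \eqref{eq:taulambda}. In the first case,
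\begin{equation*}
x_{k}\leqslant N^{2/(N+1)}e^{-2c(N-1)/(N+1)}\leqslant 2e^{-3c/2}
\end{equation*}
and we apply Proposition \ref{prop:upper}. In the second case, $x_{k}\geqslant e^{2c}$ and we apply Proposition \ref{prop:lower} together with \eqref{eq:twelve}.
\end{proof}

This is \cite[Thm 3.10]{freslonU}. The bounds stated there, namely $e^{2-c/2}/\sqrt{2 - 4e^{4-c}}$ for $c > 4 + \ln(2)$ and $1 - 101e^{-2c}$, are both implied by ours.

Although the proof is complete, let us explain why the expectation had to come last. By \eqref{eq:fusion}, the character of the word $(\circ\bullet)^{n}$ is $P_{2n}(\sqrt{1+\chi})$, so its norm in $L^{\infty}(U_{N}^{+})$ is at most $2n+1$. For $2 < s < N$, the event $\{\vert\Tr(g_{\theta})\vert\geqslant s\}$ has probability $p > 0$ under $\rho_{N}$, and
\begin{equation*}
\varphi_{\rho_{N}}^{\ast k}\left(\chi_{(\circ\bullet)^{n}}\right) = \E\left[\br{P_{2n}}\right]\geqslant p^{k}\frac{P_{2n}(s)^{k}}{P_{2n}(N)^{k-1}}.
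\end{equation*}
Fix $k$. Since $P_{n}(t)^{1/n}\to (t + \sqrt{t^{2}-4})/2 > 1$ for $t > 2$, the right-hand side grows exponentially in $n$ when $s$ is close enough to $N$. Thus no convolution power of $\varphi_{\rho_{N}}$ extends to $L^{\infty}(U_{N}^{+})$, and the series $\sum_{w}\vert\varphi_{\rho_{N}}^{\ast k}(\chi_{w})\vert^{2}$ always diverges. The finite bound given in \cite{freslonU} rests on the inequality $\int(N - \lambda_{\theta})^{n}\dd\rho_{N}(\theta)\leqslant (N - 2 + 2/N)^{n}$, from the proof of Lemma 3.7 there. This inequality fails for large $n$, because the $n$-th root of its left-hand side tends to $N$.

\section{Free wreath products}\label{sec:wreath}

Let $\Gamma$ be a finite group with neutral element $e$ and let $N\geqslant 4$. The free wreath product $\widehat{\Gamma}\wr_{\ast}S_{N}^{+}$ of J. Bichon \cite{bichon} is a compact quantum group of Kac type, which for $\Gamma = \Z_{s}$ is the quantum reflection group $H_{N}^{s+}$. Its representation theory was determined by T. Banica and R. Vergnioux \cite{banicavergnioux} in that case and by F. Lemeux \cite{lemeux} in general. We use the following facts.
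\begin{itemize}
\item The irreducible representations are indexed by the words on the alphabet $\Gamma$. Write such a word as $w = e^{n_{0}}\gamma_{1}e^{n_{1}}\cdots\gamma_{p}e^{n_{p}}$, where $\gamma_{i}\neq e$ and $e^{n}$ stands for $n\geqslant 0$ copies of the letter $e$. Then $d_{w} = P_{w}(\sqrt{N})$, where now
\begin{equation*}
P_{w} = \begin{cases} P_{2n_{0}} & \text{if } p = 0, \\ P_{2n_{0}+1}P_{2n_{1}+2}\cdots P_{2n_{p-1}+2}P_{2n_{p}+1} & \text{if } p\geqslant 1. \end{cases}
\end{equation*}
In both cases, $P_{w}$ has degree $2\vert w\vert$.
\item The words $e^{n}$ give the irreducible representations of $S_{N}^{+}$, which have the fusion rules of $SO(3)$ by \cite{banicaS}. The character $\chi$ of the one-letter word $e$ is therefore self-adjoint and satisfies $\chi^{2} = 1 + \chi + \chi_{ee}$, and its law under $h$ is supported on $[-1, 3]$.
\end{itemize}
Given $\tau > 0$ and a state $\omega$ on $\C[\Gamma]$, the walk considered in \cite[Sec 4]{freslonU} is driven by the central state $\varphi_{N-\tau, \omega}$ with values
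\begin{equation*}
\varphi_{N-\tau, \omega}(\chi_{w}) = \omega(\gamma_{1}\cdots\gamma_{p})P_{w}(\sqrt{N-\tau}).
\end{equation*}
We only need to know that the first factor has modulus at most $1$ and equals $1$ when $p = 0$.

\begin{thm}\label{thm:wreath}
For every $\tau > 0$, the walks driven by $\varphi_{N-\tau, \omega}$, for $N\geqslant\tau + 4$, have a cut-off at $N\ln(N)/\tau$ steps. More precisely, setting $\kappa = (1+\tau)/(N-1-\tau)$, we have for every $c > 0$
\begin{align*}
\|\varphi_{N-\tau, \omega}^{\ast k} - h\|_{TV} & \leqslant \tfrac{1}{2}\sqrt{5\vert\Gamma\vert}\,e^{-c\tau} && \text{if } k\geqslant N\ln(N)/\tau + cN, \\
\|\varphi_{N-\tau, \omega}^{\ast k} - h\|_{TV} & \geqslant 1 - 8N^{\kappa}e^{-c\tau} && \text{if } k\leqslant N\ln(N)/\tau - cN.
\end{align*}
\end{thm}

\begin{proof}
Set $\psi = \varphi_{N-\tau, \omega}^{\ast k}$ and use the notation \eqref{eq:bracket} with $d = \sqrt{N}$ and $t_{i} = \sqrt{N-\tau}\geqslant 2$. By \eqref{eq:convolution} and Lemma \ref{lem:chebyshev}, we have $\vert\psi(\chi_{w})\vert\leqslant\br{P_{w}}\leqslant\br{P_{1}}^{2\vert w\vert}$. In the first case, $\br{P_{1}}^{2} = N(1 - \tau/N)^{k}\leqslant e^{-c\tau}$, so that Lemma \ref{lem:upper} (ii) with $a = \vert\Gamma\vert$ gives the upper bound.

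For the lower bound, the mean $m = \psi(\chi) = \br{P_{2}}$ satisfies $\psi(\chi^{2}) = 1 + m + \br{P_{4}}\leqslant 1 + m + m^{2}$ by Lemma \ref{lem:chebyshev}. Lemma \ref{lem:lower} and \eqref{eq:witness} then yield $\|\psi - h\|_{TV}\geqslant 1 - 6/m$, and in the second case
\begin{equation*}
\frac{6}{m} = \frac{6}{N-1}\left(1 + (1+\kappa)\frac{\tau}{N}\right)^{k}\leqslant\frac{6}{N-1}\left(Ne^{-c\tau}\right)^{1+\kappa}\leqslant 8N^{\kappa}e^{-c\tau}.
\end{equation*}
The factor $N^{\kappa}$ tends to $1$, hence is bounded in terms of $\tau$ alone, and the cut-off follows.
\end{proof}

This contains the statement of \cite[Thm 4.3]{freslonU}, which assumes $\tau > 7/4$ and a stronger lower bound on $N$. The explicit estimates above differ from those appearing in its proof, and we do not claim to recover the latter.

\end{document}
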